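\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\sat}{\operatorname{sat}}

\title{The smallest saturated $k$-Sperner system has size $2^{k/2+o(k)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sat(k)$ be the minimum size of a maximal family of subsets of a large finite set that contains no chain of $k+1$ sets. Morrison, Noel and Scott proved that $\sat(k)=2^{(1+o(1))ck}$ for some $c\in[1/2,1)$ and asked for the value of $c$. The best previous upper bound was $c\le 0.9591\ldots$. We prove that $c=1/2$. More precisely, $\sat(k)=2^{k/2+O(k^{1-\delta})}$ for an absolute constant $\delta>0$.
\end{abstract}

\section{Introduction}

A family $\mathcal F\subseteq 2^X$ is \emph{$k$-Sperner} if it contains no chain $A_1\subsetneq\dots\subsetneq A_{k+1}$. It is \emph{saturated} if it is maximal with this property. Let $\sat(n,k)$ be the minimum size of a saturated $k$-Sperner system with $|X|=n$. Throughout, $\log$ denotes the logarithm to base $2$.

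Gerbner, Keszegh, Lemons, Palmer, P\'alv\"olgyi and Patk\'os \cite{G} showed that $\sat(n,k)$ takes a constant value $\sat(k)$ for all large $n$, and that
\begin{equation}\label{eq:old}
2^{k/2-1}\le \sat(k)\le 2^{k-1}.
\end{equation}
They conjectured that the upper bound is exact. Morrison, Noel and Scott \cite{MNS} disproved this. They showed that $\sat(k)=2^{(1+o(1))ck}$ for a constant $c\le\frac14\log 15=0.9767\ldots$, and posed the problem of determining $c$.

Martin and Veldt \cite{MV} improved the upper bound to $c\le\frac15\log 28=0.9614\ldots$, using a saturated $7$-Sperner system of size $56$. They also proved that $\sat(k)>\sqrt k\,2^{k/2}$ for large $k$. Charton, Ellenberg, Wagner and Williamson \cite{PB} then found by computer a saturated $8$-Sperner system of size $108$, which gives $c\le\frac16\log 54=0.9591\ldots$. To our knowledge these are the best previous bounds. All three upper bounds come from taking products of one small example.

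We determine $c$, with a power saving in the error term.

\begin{thm}\label{thm:main}
There are absolute constants $C,\delta>0$ such that, for all sufficiently large $k$ and all $n>k^3$,
\[
\sat(n,k)\le 2^{k/2+Ck^{1-\delta}}.
\]
Consequently, by \eqref{eq:old}, $\sat(k)=2^{k/2+O(k^{1-\delta})}$ and $c=1/2$.
\end{thm}

The exponent $1/2$ was previously known to be attainable for \emph{oversaturated} systems \cite{MNS}, which are allowed to contain chains of $k+1$ sets. Our proof of the upper bound is self-contained. We make no attempt to optimise $\delta$.

\paragraph{Outline.}
Section~\ref{sec:ladder} reduces the problem to constructing a chain of monotone Boolean functions with few minterms and few maxterms. The main difficulty is already present for a single function: all its minterms and maxterms should have size at least $d$, and there should be only $2^{(1+o(1))d}$ of them.

Random covering families, as used in \cite{MNS} for oversaturated systems, give two functions $P\ge Q$ such that $P$ has few minterms and $Q$ has few maxterms. We combine many copies of $P$ and $Q$ so that a minterm of the result consists almost entirely of minterms of $P$, while a maxterm consists almost entirely of maxterms of $Q$. To do this we iterate a particular directed $3$-uniform hypergraph (Sections~\ref{sec:gadget} and~\ref{sec:single}). Iterated substitution is a classical device, as in the iterated Fano plane of Erd\H{o}s and Lov\'asz \cite{EL}. Here it is used to amplify the small gap between $12/37$ and $1/3$. Section~\ref{sec:stair} assembles the resulting functions into a chain.

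\section{Monotone functions and ladders}\label{sec:ladder}

A \emph{function} will mean a monotone increasing map $f:2^Y\to\{0,1\}$, where $Y$ is a finite \emph{ground set}. A \emph{minterm} of $f$ is a minimal set $A$ with $f(A)=1$. A \emph{maxterm} is a minimal set $B$ with $f(Y\setminus B)=0$. Thus $f(x)=1$ if and only if $x$ contains a minterm, and $f(x)=0$ if and only if $x$ is disjoint from a maxterm. The constant $1$ has the single minterm $\emptyset$ and no maxterms, and dually for the constant $0$. Adding irrelevant points to $Y$ changes neither minterms nor maxterms.

Write $N_1(f)$ and $N_0(f)$ for the numbers of minterms and maxterms. For nonconstant $f$, write $w_1(f)$ and $w_0(f)$ for their respective minimum sizes. When we take \emph{copies} of a function, they are on pairwise disjoint ground sets. We write $[\,\cdot\,]$ for an indicator. The following facts are immediate from the definitions.

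\begin{itemize}
\item[(F1)] Suppose that $f_1,\dots,f_r$ have pairwise disjoint ground sets. The minterms of $\bigwedge_j f_j$ are exactly the unions of one minterm of each $f_j$. The maxterms of $\bigvee_j f_j$ are exactly the unions of one maxterm of each $f_j$.
\item[(F2)] For arbitrary $f_1,\dots,f_r$, every minterm of $\bigvee_j f_j$ is a minterm of some $f_j$, and every maxterm of $\bigwedge_j f_j$ is a maxterm of some $f_j$.
\item[(F3)] If $f\ge g\ge f'$, then a common minterm of $f$ and $f'$ is a minterm of $g$. The same holds for maxterms.
\end{itemize}

Let $f\ge f'$. Call $(f,f')$ a \emph{$1$-step} if $f$ and $f'$ have no common minterm, and a \emph{$0$-step} if they have no common maxterm.

\begin{lem}\label{lem:steps}
\begin{enumerate}
\item[(a)] If $f\ge g\ge g'\ge f'$ and $(g,g')$ is an $i$-step, then so is $(f,f')$.
\item[(b)] Let $f_j\ge f'_j$ be functions on $Y_j$, where the $Y_j$ are pairwise disjoint. The pair $(\bigwedge f_j,\bigwedge f'_j)$ is a $1$-step if some $(f_j,f'_j)$ is a $1$-step, and a $0$-step if all of them are $0$-steps. Dually, $(\bigvee f_j,\bigvee f'_j)$ is a $0$-step if some $(f_j,f'_j)$ is a $0$-step, and a $1$-step if all of them are $1$-steps.
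\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from (F3). For (b), by (F1) a common minterm of the two conjunctions meets each $Y_j$ in a common minterm of $f_j$ and $f'_j$. A common maxterm of the two conjunctions is a maxterm of some $f_j$ by (F2). Since $f_j\ge f'_j\ge\bigwedge_i f'_i$, it is also a maxterm of $f'_j$ by (F3). The argument for disjunctions is dual.
\end{proof}

A \emph{ladder of length $m$} is a sequence $1=f_0\ge f_1\ge\dots\ge f_m=0$ in which every consecutive pair is both a $1$-step and a $0$-step. By Lemma~\ref{lem:steps}(a), deleting interior terms of a ladder leaves a ladder. The next lemma is a reformulation of the construction from layered saturated antichains in \cite{MNS}.

\begin{lem}\label{lem:ladder}
If $f_0,\dots,f_m$ is a ladder on $Y$ and $n>|Y|$, then
\[
\sat(n,m+1)\le\sum_{i=0}^m\bigl(N_1(f_i)+N_0(f_i)\bigr).
\]
\end{lem}

\begin{proof}
Let $X=Y\sqcup H$ have size $n$, so $H\neq\emptyset$. Define the \emph{rank} of $T\subseteq X$ to be the largest $i$ with $f_i(T\cap Y)=1$. It lies in $\{0,\dots,m-1\}$ and is monotone in $T$. Let $\mathcal F$ consist of the minterms of all the $f_i$, which we call \emph{small} sets, and the sets $X\setminus B$ with $B$ a maxterm of some $f_i$, which we call \emph{large} sets.

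A minterm of $f_i$ has rank exactly $i$, since otherwise it would also be a minterm of $f_{i+1}$. Its proper subsets have smaller rank. Similarly, if $B$ is a maxterm of $f_{i+1}$, then $X\setminus B$ has rank exactly $i$, and its proper supersets have larger rank.

In a chain in $\mathcal F$ the small sets precede the large sets, because only the latter contain $H$. The rank strictly increases along the chain, except possibly from the last small set to the first large set. So the chain has at most $m+1$ members.

Now let $T\notin\mathcal F$ have rank $r$. Then $T$ contains a minterm of $f_r$, which contains a minterm of $f_{r-1}$, and so on. This gives a chain of small sets of ranks $0,\dots,r$ below $T$. Dually there is a chain of large sets of ranks $r,\dots,m-1$ above $T$. Together with $T$ these form a chain of $m+2$ sets. Hence $\mathcal F$ is a saturated $(m+1)$-Sperner system.
\end{proof}

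\section{A directed hypergraph}\label{sec:gadget}

Consider a $3$-uniform hypergraph in which each edge $e$ has a distinguished vertex, its \emph{head}. A set $I$ of vertices is \emph{independent} if it contains no edge. Let $\Gamma(I)$ be the set of heads of those edges whose other two vertices lie in $I$. If $I$ is independent, then $\Gamma(I)\cap I=\emptyset$.

The point of the next lemma is that $12/37$ is strictly less than $1/3$.

\begin{lem}\label{lem:gadget}
For every integer $t\ge2$ there is such a hypergraph on $37t^2$ vertices in which every independent set $I$ satisfies $|I|\le 12t$ and $|\Gamma(I)|\le 12t^2$.
\end{lem}

\begin{proof}
The vertex set is $V_0\sqcup V_1\sqcup V_2\sqcup Z$, with $|V_i|=12t^2$ and $|Z|=t^2$. Indices are taken modulo $3$. On each $V_i$ fix the following three unrelated structures:
\begin{itemize}
\item a partition into $12t$ cells of size $t$, where two distinct vertices in the same cell are called \emph{twins};
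\item a tournament with all out-degrees at most $6t^2$;
\item a labelling by $\mathbb Z/3\mathbb Z$ in which each label is used $4t^2$ times.
\end{itemize}
Every triple is an edge, except for the triples that lie inside one $V_i$ and contain no pair of twins. Heads are assigned as follows.
\begin{enumerate}
\item For an edge inside $V_i$, choose the head so that the other two vertices are twins.
\item Consider an edge $\{x,x',y\}$ with $x,x'\in V_i$ and $y\notin V_i$, named so that $x\to x'$ in the tournament. If $y\in V_{i+1}$ and $x,x'$ are not twins, the head is $y$. Otherwise the head is $x'$.
\item For an edge with one vertex in each of $V_0,V_1,V_2$, the head is the vertex in $V_j$, where $j$ is the sum of the three labels.
\item Every remaining edge meets $Z$. Choose its head in $Z$.
\end{enumerate}

An independent set $I$ either is a twin-free subset of some $V_i$ or has at most two vertices. Hence $|I|\le12t$. If $|I|\le1$ then $\Gamma(I)=\emptyset$. The other cases are as follows.
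\begin{itemize}
\item If $I$ is a twin-free subset of $V_i$, then $\Gamma(I)\subseteq V_{i+1}$, by rules 1 and 2.
\item If $I$ is a pair of twins in $V_i$, then $\Gamma(I)\subseteq V_i$, by rule 2.
\item Let $I=\{x,y\}$ with $x\in V_i$ and $y\in V_{i+1}$. In $V_i$, the set $\Gamma(I)$ contains only twins of $x$. In $V_{i+1}$ it contains only out-neighbours of $y$. In $V_{i+2}$ it is one label class. Allowing for all of $Z$, we get $|\Gamma(I)|\le t+6t^2+4t^2+t^2\le12t^2$.
\item If $I=\{x,z\}$ with $x\in V_i$ and $z\in Z$, then $\Gamma(I)$ contains only out-neighbours of $x$ and vertices of $Z$. So $|\Gamma(I)|\le7t^2$.
\item If $I$ is a pair in $Z$, then $\Gamma(I)\subseteq Z$. \qedhere
\end{itemize}
\end{proof}

We now fix some absolute constants. Put $\kappa=12/37$ and $\lambda=37/36$, and let
\[
\rho_1=\frac{2+\lambda^{-1}}3=\frac{110}{111},\qquad
\rho_0=1-\kappa+\kappa\lambda=\frac{112}{111},\qquad
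\gamma=\sqrt{\rho_0\rho_1}<1 .
\]
Fix $t$ so large that $\nu=37t^2$ satisfies
\begin{equation}\label{eq:t}
(\nu-12t)/\nu\ge\gamma^{1/4}.
\end{equation}
Let $\mathcal H$ be the hypergraph on $\nu$ vertices given by Lemma~\ref{lem:gadget}.

\section{Functions with few minterms and few maxterms}\label{sec:single}

From now on $K$ is a large integer, and all implied constants are absolute. Let
\[
\Theta=\{i/(8K): i\in\mathbb Z,\ K\le i\le 7K\}\subseteq[1/8,7/8].
\]
A \emph{nested family} is a family $(g_\theta)_{\theta\in\Theta}$ of nonconstant functions on a common ground set of size at most $K^{O(1)}$, such that $g_\theta\ge g_{\theta'}$ whenever $\theta\le\theta'$. The aim of this section is the following.

\begin{prop}\label{prop:single}
There are integers $a,b\ge K^2$ and a nested family $(h_\theta)$ such that, for every $\theta\in\Theta$, we have $w_1(h_\theta)\ge a$, $w_0(h_\theta)\ge b$, and
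\[
\log N_1(h_\theta)\le a\Bigl(\log\frac1\theta+O(1/K)\Bigr),\qquad
\log N_0(h_\theta)\le b\Bigl(\log\frac1{1-\theta}+O(1/K)\Bigr).
\]
\end{prop}

\subsection{Two one-sided functions}

Put $d=K^3$ and $n_0=16K^5$, and let $\ell(\xi)=\lceil n_02^K\xi^{-d}\rceil$ for $0<\xi\le1$. Let $Y_0$ be a set of size $n_0$. If $x\subseteq Y_0$ has density $\xi=|x|/n_0\ge1/8$, then a uniformly random $d$-subset of $Y_0$ lies in $x$ with probability at least
\[
(\xi-d/n_0)^d\ge\xi^d\Bigl(1-\frac1{2K^2}\Bigr)^d\ge\xi^d2^{-K}.
\]
So the probability that none of $\ell(\xi)$ independent random $d$-sets lies in $x$ is at most $e^{-n_0}$. By a union bound over $x$, we may fix $d$-sets $S_1,S_2,\ldots\subseteq Y_0$ such that every set of density $\xi\ge1/8$ contains some $S_i$ with $i\le\ell(\xi)$. For $\theta\in\Theta$ define
\[
P_\theta(x)=[\,S_i\subseteq x\text{ for some }i\le\ell(\theta)\,],\qquad
Q_\theta(x)=[\,S_i\cap x\ne\emptyset\text{ for all }i\le\ell(1-\theta)\,].
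\]
Since $\ell$ is non-increasing, both $P_\theta$ and $Q_\theta$ are non-increasing in $\theta$.

If $|x|\ge\theta n_0$, then $P_\theta(x)=1$. Otherwise $Y_0\setminus x$ has density at least $1-\theta$, and $Q_\theta(x)=0$. Therefore
\[
Q_\theta\le P_\theta .
\]
The function $P_\theta$ has at most $\ell(\theta)$ minterms and $Q_\theta$ has at most $\ell(1-\theta)$ maxterms, all of size $d$. Because $Q_\theta\le P_\theta$, we also have $w_1(Q_\theta)\ge d$ and $w_0(P_\theta)\ge d$.

\subsection{Amplification}

We first prove Proposition~\ref{prop:single} with a weighted count of maxterms. Let
\[
W_\theta(f)=\sum_{B\text{ a maxterm of }f}(1-\theta)^{|B|}.
\]

\begin{lem}\label{lem:amp}
There are integers $a_0,b_0\ge K^3$ and a nested family $(g_\theta)$ such that, for every $\theta\in\Theta$, we have $w_1(g_\theta)\ge a_0$, $w_0(g_\theta)\ge b_0$, and
\[
\log N_1(g_\theta)\le a_0\Bigl(\log\frac1\theta+O(1/K)\Bigr),\qquad
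\log W_\theta(g_\theta)\le O(b_0/K).
\]
\end{lem}

\begin{proof}
Fix $\theta$. We define functions $g_{j,s}$ for $j\ge0$ and $s\in\mathbb Z$, on ground sets $Y_j$ that depend on neither $s$ nor $\theta$. Start with
\[
g_{0,s}=Q_\theta\quad(s\le0),\qquad g_{0,s}=P_\theta\quad(s\ge1).
\]
Let $Y_{j+1}$ consist of one copy of $Y_j$ for each vertex $v$ of $\mathcal H$. For $x\subseteq Y_{j+1}$, write $x^v$ for its part in copy $v$. Set
\begin{equation}\label{eq:dnf}
g_{j+1,s}(x)=\bigvee_{\substack{\{u,u',v\}\in\mathcal H\\ \text{with head }v}}
\Bigl(g_{j,s}(x^u)\wedge g_{j,s}(x^{u'})\wedge g_{j,s+1}(x^v)\Bigr).
\end{equation}
By induction, $g_{j,s}\le g_{j,s+1}$, and $g_{j,s}$ is non-increasing in $\theta$. We claim that also
\begin{equation}\label{eq:cnf}
g_{j+1,s}(x)=\bigwedge_{I\text{ independent}}
\Bigl(\bigvee_{v\notin I\cup\Gamma(I)}g_{j,s}(x^v)\ \vee\bigvee_{v\in\Gamma(I)}g_{j,s+1}(x^v)\Bigr).
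\end{equation}
Suppose that \eqref{eq:dnf} vanishes at $x$, and let $I=\{v:g_{j,s}(x^v)=1\}$. Then $I$ is independent, because $g_{j,s}\le g_{j,s+1}$. Moreover $g_{j,s+1}(x^v)=0$ for all $v\in\Gamma(I)$. So the bracket indexed by $I$ in \eqref{eq:cnf} vanishes. Conversely, suppose that the bracket indexed by some $I$ vanishes. Then $g_{j,s}(x^v)=0$ for all $v\notin I$. A true term in \eqref{eq:dnf} would thus have $u,u'\in I$. Its head $v$ would lie in $\Gamma(I)$, giving $g_{j,s+1}(x^v)=0$, a contradiction. This proves \eqref{eq:cnf}.

Applying (F1) and (F2) to \eqref{eq:dnf} and \eqref{eq:cnf}, we obtain
\begin{equation}\label{eq:widths}
w_1(g_{j,s})\ge3^jd,\qquad w_0(g_{j,s})\ge(\nu-12t)^jd
\end{equation}
by induction, and also
\begin{align}
N_1(g_{j+1,s})&\le2^\nu\,N_1(g_{j,s})^2\,N_1(g_{j,s+1}),\label{eq:rec1}\\
W_\theta(g_{j+1,s})&\le2^\nu\max_{I\text{ independent}}
W_\theta(g_{j,s})^{\nu-|I|-|\Gamma(I)|}\,W_\theta(g_{j,s+1})^{|\Gamma(I)|}.\label{eq:rec0}
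\end{align}
Put
\[
\alpha=\nu+\log\ell(\theta)=d\log\frac1\theta+O(K),\qquad
\beta=\nu+\log\bigl((1-\theta)^d\,\ell(1-\theta)\bigr)=O(K).
\]
Both are at least $\nu$. We show by induction on $j$ that, for all $s$,
\begin{align}
\nu+\log N_1(g_{j,s})&\le A_{j,s}:=3^j\bigl(\alpha+n_0\rho_1^j\lambda^{-s}\bigr),\label{eq:ind1}\\
\nu+\log W_\theta(g_{j,s})&\le B_{j,s}:=\nu^j\bigl(\beta+n_0\rho_0^j\lambda^{s}\bigr).\label{eq:ind0}
\end{align}
For $j=0$ and $s\ge1$, use $N_1(P_\theta)\le\ell(\theta)$ and $W_\theta(P_\theta)\le2^{n_0}$. For $j=0$ and $s\le0$, use $N_1(Q_\theta)\le2^{n_0}$ and $W_\theta(Q_\theta)\le(1-\theta)^d\ell(1-\theta)$.

For the induction step, \eqref{eq:rec1} gives
\[
\nu+\log N_1(g_{j+1,s})\le2A_{j,s}+A_{j,s+1}=A_{j+1,s}.
\]
Since $B_{j,s+1}\ge B_{j,s}\ge\nu$ and $|\Gamma(I)|\le\kappa\nu$, inequality \eqref{eq:rec0} gives
\begin{align*}
\nu+\log W_\theta(g_{j+1,s})
&\le2\nu+(1-\kappa)\nu(B_{j,s}-\nu)+\kappa\nu(B_{j,s+1}-\nu)\\
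&\le\nu\bigl((1-\kappa)B_{j,s}+\kappa B_{j,s+1}\bigr)=B_{j+1,s}.
\end{align*}
This proves \eqref{eq:ind1} and \eqref{eq:ind0}.

Let $L$ be the least integer with $\gamma^L\le K^{-4}$. Let $s$ be the integer with
\[
\lambda^s\le(\rho_1/\rho_0)^{L/2}<\lambda^{s+1}.
\]
Neither depends on $\theta$. Both $n_0\rho_1^L\lambda^{-s}$ and $n_0\rho_0^L\lambda^s$ are at most $\lambda n_0\gamma^L=O(K)$. Take
\[
g_\theta=g_{L,s},\qquad a_0=3^Ld,\qquad b_0=(\nu-12t)^Ld.
\]
As $L=O(\log K)$, the ground set has size $\nu^Ln_0=K^{O(1)}$. The bounds on $w_1$ and $w_0$ are \eqref{eq:widths}, and the bound on $N_1$ follows from \eqref{eq:ind1}. Finally, \eqref{eq:t} gives $\nu^L\le\gamma^{-L/4}b_0/d=O(b_0/K^2)$. So \eqref{eq:ind0} yields $\log W_\theta(g_\theta)\le O(K\nu^L)=O(b_0/K)$.
\end{proof}

\subsection{Equalising the sizes of the maxterms}

\begin{proof}[Proof of Proposition~\ref{prop:single}]
Take $(g_\theta)$ from Lemma~\ref{lem:amp}, and let $n$ be the size of its ground set. Thus $K^3\le n\le K^{O(1)}$. Let $\mathcal B_\theta$ be the set of all maxterms of all $g_{\theta'}$ with $\theta'\in\Theta$ and $\theta'\le\theta$. Its members have sizes between $b_0$ and $n$. By nestedness, $g_\theta(x)=0$ if and only if $x$ is disjoint from a member of $\mathcal B_\theta$. Also
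\begin{equation}\label{eq:B}
\sum_{B\in\mathcal B_\theta}(1-\theta)^{|B|}\le\sum_{\theta'\le\theta}W_{\theta'}(g_{\theta'})\le2^{O(b_0/K)}.
\end{equation}

Take $R=n^4$ copies of the ground set. A \emph{$\theta$-selection} is a set that meets each copy either in $\emptyset$ or in a member of $\mathcal B_\theta$. Define $h_\theta(x)=0$ if and only if $x$ is disjoint from some $\theta$-selection of size at least $n^2$. Since $\mathcal B_\theta$ grows with $\theta$, the family $(h_\theta)$ is nested. Put
\[
a=(R-n^2)a_0,\qquad b=n^2.
\]

A maxterm of $h_\theta$ is a minimal $\theta$-selection of size at least $b$. Its size is therefore less than $b+n$, and it meets at most $2b/b_0$ copies. By \eqref{eq:B},
\[
N_0(h_\theta)(1-\theta)^{b+n}\le\bigl(1+R\,2^{O(b_0/K)}\bigr)^{2b/b_0}\le2^{O(b/K)},
\]
where we used $\log R=O(\log K)=O(b_0/K)$. Since $n\le b/K$, this gives the required bound on $N_0(h_\theta)$.

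Now let $x$ be a minterm of $h_\theta$, and let $x^i$ be its part in copy $i$. Fewer than $n^2$ copies have $g_\theta(x^i)=0$, since otherwise $x$ would be disjoint from a $\theta$-selection of size at least $n^2$. In every other copy, $x^i$ is a minterm of $g_\theta$. Indeed, shrinking $x^i$ to a minterm of $g_\theta$ does not change which $\theta$-selections are disjoint from $x$. Hence $|x|\ge a$, and
\[
N_1(h_\theta)\le(1+R2^n)^{n^2}N_1(g_\theta)^R.
\]
It follows that
\[
\log N_1(h_\theta)\le O(n^3)+Ra_0\Bigl(\log\frac1\theta+O(1/K)\Bigr)\le a\Bigl(\log\frac1\theta+O(1/K)\Bigr).\qedhere
\]
\end{proof}

\section{Building a ladder}\label{sec:stair}

We first join a nested family to the constant $1$ by $1$-steps with few maxterms, and to the constant $0$ by $0$-steps with few minterms.

\begin{lem}\label{lem:ramps}
There are integers $D$ and $n_1$ with $K^2\le D\le n_1\le K^{O(1)}$, a nested family $(G_\theta)$ on $n_1$ points, and functions $u_j,v_j$ on the same ground set, such that for every $\theta\in\Theta$
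\[
1=u_0\ge u_1\ge\dots\ge u_D\ge G_\theta\ge v_0\ge v_1\ge\dots\ge v_D=0
\]
and the following hold.
\begin{enumerate}
\item[(i)] Each $(u_j,u_{j+1})$ is a $1$-step, and each $(v_j,v_{j+1})$ is a $0$-step.
\item[(ii)] $N_0(u_j)\le2^{O(D/K)}$ and $N_1(v_j)\le2^{O(D/K)}$ for all $j$.
\item[(iii)] $\log N_1(G_\theta)\le D\bigl(\log\frac1\theta+O(1/K)\bigr)$ and $\log N_0(G_\theta)\le D\bigl(\log\frac1{1-\theta}+O(1/K)\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $a$, $b$ and $(h_\theta)$ from Proposition~\ref{prop:single}, and put $D=ab^2$. Both $a$ and $b$ are at most the size of the ground set of $h_\theta$. So all ground sets below have size at most $K^{O(1)}$. We use (F1), (F2) and Lemma~\ref{lem:steps}(b) throughout.

First let $h'_\theta$ be the disjunction of $a$ copies of $h_\theta$, with ground set $Y'$. Then $w_1(h'_\theta)\ge a$ and $w_0(h'_\theta)\ge ab$. Put $u'_j(x)=[\,|x|\ge j\,]$ for $0\le j\le a$. These functions descend by $1$-steps from $u'_0=1$ to $u'_a\ge h'_\theta$. Each has at most $|Y'|^a\le2^{O(a\log K)}$ maxterms.

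Next let $h''_\theta$ be the conjunction of $b^2$ copies of $h'_\theta$, with ground set $Y''$. Start from the conjunction of $b^2$ copies of $u'_0$, and repeatedly increase the index in a single copy by one until all indices equal $a$. This gives a sequence of $1$-steps
\[
1=u''_0\ge\dots\ge u''_D,
\]
with $u''_D\ge h''_\theta$ and $N_0(u''_j)\le2^{O(a\log K)}$. Also put $v''_j(x)=[\,|Y''\setminus x|<ab-j\,]$ for $0\le j\le ab$. Since $w_0(h''_\theta)\ge ab$, we have $h''_\theta\ge v''_0$. The maxterms of $v''_j$ are the sets of size $ab-j$, so these functions descend by $0$-steps to $v''_{ab}=0$. Each has at most $|Y''|^{ab}\le2^{O(ab\log K)}$ minterms.

Finally let $G_\theta$ be the disjunction of $b$ copies of $h''_\theta$. Its ground set has size $n_1\ge ab^3\ge D$. Let $u_j$ be the disjunction of $b$ copies of $u''_j$. To define $v_0,\dots,v_D$, start from the disjunction of $b$ copies of $v''_0$, and repeatedly increase the index in a single copy by one until all indices equal $ab$. The stated inequalities between the functions hold, and so does (i).

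Both $N_0(u_j)$ and $N_1(v_j)$ are at most $2^{O(ab\log K)}$. This gives (ii), as $b\ge K^2$. Part (iii) follows from Proposition~\ref{prop:single}, the inequalities $a,b\ge K^2$, and
\[
N_1(G_\theta)\le b\bigl(aN_1(h_\theta)\bigr)^{b^2},\qquad
N_0(G_\theta)\le\bigl(b^2N_0(h_\theta)^a\bigr)^b.\qedhere
\]
\end{proof}

The parameter $\theta$ will increase along the ladder, as dictated by the next lemma. An inequality of the same kind is used in \cite{MNS} for oversaturated systems.

\begin{lem}\label{lem:tau}
For $0\le\sigma\le1$ let $\tau(\sigma)=\frac12+(\sigma-\frac12)\ln2$. Then $\frac18<\tau(\sigma)<\frac78$, and
\[
\sigma\log\frac1{\tau(\sigma)}\le\frac12,\qquad(1-\sigma)\log\frac1{1-\tau(\sigma)}\le\frac12 .
\]
\end{lem}

\begin{proof}
We have $\tau(0)=0.153\ldots$ and $\tau(1-\sigma)=1-\tau(\sigma)$. So it suffices to show that $\psi(\sigma):=2^{-1/(2\sigma)}\le\tau(\sigma)$ for $0<\sigma\le1$. For $\sigma\ge(\ln2)/4$ the function $\psi$ is concave, and $\tau$ is its tangent line at $1/2$. For smaller $\sigma$ we have $\psi(\sigma)\le e^{-2}<\tau(0)\le\tau(\sigma)$.
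\end{proof}

\begin{prop}\label{prop:stair}
Let $D$ and $n_1$ be as in Lemma~\ref{lem:ramps}. For every integer $M\ge1$ there is a ladder of length $MD$, on at most $M^2n_1$ points, in which every function has at most
\[
2^{MD(1/2+O(1/K))+n_1+M\log M}
\]
minterms, and at most that many maxterms.
\end{prop}

\begin{proof}
Take pairwise disjoint sets $Y_{il}$ for $1\le i\le l\le M$. We call $i$ the row and $l$ the column. For $i<l$, let $Y_{il}$ be a copy of the ground set in Lemma~\ref{lem:ramps}. Let each $Y_{ii}$ have $D-1$ points, and on it define $c_j(x)=[\,|x|\ge j\,]$ for $0\le j\le D$. The minterms of $c_j$ have size $j$ and its maxterms have size $D-j$. So $c_0,\dots,c_D$ is a ladder.

For $1\le p\le M$ let $\theta_p$ be the least element of $\Theta$ with $\theta_p\ge\tau(p/M)$. Then $\theta_1\le\dots\le\theta_M$. For $0\le j\le D$ define
\[
F_{p,j}=\bigwedge_{i=1}^{p}\ \bigvee_{l=p}^{M}\phi^{p,j}_{il},
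\qquad\text{where}\qquad
\phi^{p,j}_{il}=
\begin{cases}
G_{\theta_p}&\text{if }i<p<l,\\
u_j&\text{if }i=p<l,\\
v_j&\text{if }i<p=l,\\
c_j&\text{if }i=p=l,
\end{cases}
\]
and the entry $\phi^{p,j}_{il}$ is evaluated on $Y_{il}$.

\emph{The steps.} Let $j<D$. Clearly $F_{p,j}\ge F_{p,j+1}$. We apply Lemma~\ref{lem:steps}(b). When $j$ increases by one, every entry of row $p$ makes a $1$-step. So the disjunction in row $p$ makes a $1$-step, and hence so does the whole conjunction. In every row, the entry in column $p$ makes a $0$-step. So the disjunction in every row makes a $0$-step, and hence so does the whole conjunction. Thus $(F_{p,j},F_{p,j+1})$ is both a $1$-step and a $0$-step.

Next, $F_{p,D}\ge F_{p+1,0}$ for $p<M$. Indeed, deleting column $p$ and adding row $p+1$ can only decrease the function. The entries present in both formulas are those with $i\le p<l$. Each of them changes from $G_{\theta_p}$ or $u_D$ to $G_{\theta_{p+1}}$ or $v_0$, and so does not increase.

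Finally, $F_{1,0}=1$ because $c_0=1$, and $F_{M,D}=0$ because its last row is $c_D=0$. Set $f_{(p-1)D+j}=F_{p,j}$ for $0\le j<D$, and $f_{MD}=0$. By Lemma~\ref{lem:steps}(a), this is a ladder of length $MD$.

\emph{The counts.} By (F1) and (F2),
\[
N_1(F_{p,j})\le\prod_{i=1}^p\sum_{l=p}^MN_1(\phi^{p,j}_{il}),\qquad
N_0(F_{p,j})\le\sum_{i=1}^p\prod_{l=p}^MN_0(\phi^{p,j}_{il}).
\]
In the first inequality, use the trivial bound $2^{n_1}$ for the entries of row $p$. Every other entry is $G_{\theta_p}$ or $v_j$. In the second, use the trivial bound for the entries of column $p$. Every other entry is $G_{\theta_p}$ or $u_j$. Lemma~\ref{lem:ramps} now gives
\begin{align*}
N_1(F_{p,j})&\le M^M\,2^{n_1}\,2^{(p-1)D\left(\log\frac1{\theta_p}+O(1/K)\right)},\\
N_0(F_{p,j})&\le M\,2^{n_1}\,2^{(M-p)D\left(\log\frac1{1-\theta_p}+O(1/K)\right)}.
\end{align*}
Since $\theta_p=\tau(p/M)+O(1/K)$ and $\theta_p\in[1/8,7/8]$, Lemma~\ref{lem:tau} with $\sigma=p/M$ completes the proof.
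\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C_0$ be an absolute constant such that $n_1\le K^{C_0}$ for all large $K$, and put $\delta=1/(C_0+1)$. Given a large $k$, take $K=\lfloor k^\delta\rfloor$ and $M=\lceil(k-1)/D\rceil$. Then
\[
K^2\le D\le n_1\le k/K,\qquad k-1\le MD\le k+k/K,\qquad M\log M=O(k/K).
\]
The ladder of Proposition~\ref{prop:stair} therefore lives on at most $k^3$ points, and each of its functions has at most $2^{k/2+O(k/K)}$ minterms and maxterms. Delete interior terms to obtain a ladder of length exactly $k-1$. For every $n>k^3$, Lemma~\ref{lem:ladder} gives
\[
\sat(n,k)\le2k\cdot2^{k/2+O(k/K)}=2^{k/2+O(k^{1-\delta})}.\qedhere
\]
\end{proof}

\end{document}
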